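\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\rig}{_{\mathrm{rig}}}
\newcommand{\rigc}{_{\mathrm{rig,c}}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
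\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\op}[1]{\{\!\{#1\}\!\}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\riso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{De Rham-Witt complexes and relative rigid cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berthelot expressed the rigid cohomology with compact supports of a variety over a perfect field of characteristic $p$ in terms of the de Rham-Witt complex of a smooth ambient scheme. We extend his theorem to the relative rigid cohomology of an arbitrary morphism, with or without compact supports, and with coefficients in an arbitrary overconvergent isocrystal. No Frobenius structure is needed, and the ambient scheme may be singular. The proof rests on a Poincar\'e lemma for the de Rham-Witt complex of a singular scheme. We also remove the flatness hypothesis from Berthelot's integral comparison theorem for crystals.
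\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\setcounter{subsection}{1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a perfect field $k$ of characteristic $p>0$, and write $W=W(k)$, $W_n=W/p^nW$, $K=W[1/p]$. By the theorem of Bloch and Illusie (\cite{Bl77}, \cite[II, 1.4]{Il79}), the crystalline cohomology of a smooth $k$-scheme is the hypercohomology of its de Rham-Witt complex. Berthelot \cite[Th.~5.2]{Be12} found a version of this for a proper scheme $X$ with singularities. Given a closed immersion of $X$ into a smooth scheme $Y$, he constructed an isomorphism
\begin{equation}\label{fBe}
H^*\rig(X/K)\riso H^*(Y,\sA^W_{X,Y}\hot_{W\sO_Y}W\Omega^\bullet_Y),
\end{equation}
where $\sA^W_{X,Y}$ is a Witt vector analogue of the algebra of functions on the tube of $X$. A mapping cone then gives the cohomology with compact supports of open subsets of $X$. In this result the base is a point, the coefficients are constant, the supports are compact, and $Y$ is smooth.

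Our purpose is to lift these four restrictions at the same time. Let $\bS$ be a flat affine formal $W$-scheme of finite type, with special fibre $S$. Let $X$ be any $S$-scheme, $U\subset X$ an open subset, and $E$ an isocrystal on $U/\bS$ which is overconvergent along $X\setminus U$. Let $X\inj Y\times_kS$ be a closed immersion, where $Y$ is \emph{any} $k$-scheme, and suppose that $X\setminus U$ is given by one equation locally on $Y$. One can always reach this situation without changing the cohomology: blow up $X\setminus U$ and take $Y=X$. We build two complexes $\sW^\bullet_Y(E)$ and $\sW^\bullet_{Y,\cc}(E)$ out of $E$ and of the classical de Rham-Witt complex $W\Omega^\bullet_Y$. Our main result, Theorem \ref{Main}, gives canonical isomorphisms
\begin{align}
\RR\Gamma\rig((U,X)/\bS,E)&\riso\RR\Gamma(Y,\sW^\bullet_Y(E)),\label{fI1}\\
\RR\Gamma\rigc((U,X)/\bS,E)&\riso\RR\Gamma(Y,\sW^\bullet_{Y,\cc}(E)).\label{fI2}
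\end{align}
The morphism $X\to S$ need not be smooth, flat or proper, $\bS$ may be singular, and $E$ need not carry a Frobenius structure. In Berthelot's situation, \eqref{fI1} reduces to \eqref{fBe}.

Here are two cases in which the complex is easy to write down. If $X$ is proper over $k$ and $E$ is a convergent isocrystal on $X/K$, with evaluation $E^W$ on $W\sO_{X,K}$, then
\begin{equation}\label{fI3}
H^*\rig(X/K,E)\simeq H^*(X,E^W\otimes_{W\sO_{X,K}}W\Omega^\bullet_{X,K}).
\end{equation}
If $(f_1,\dots,f_e):X\to\bA^e_k$ is a proper morphism, with fibres as singular as one likes, its rigid cohomology relative to $\widehat{\bA}^e_W$ is the hypercohomology of
\begin{equation}\label{fI4}
\Big(W\Omega^\bullet_{X,K}\op{\xi_1,\dots,\xi_e},\ \ d-\sum_i d[f_i]\wedge\frac{\partial}{\partial\xi_i}\Big).
\end{equation}
The double braces denote power series converging on the open unit polydisc, and the $i$-th coordinate of the base acts as $[f_i]+\xi_i$.

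The main new tool is a Poincar\'e lemma, Theorem \ref{Poincare}. For every closed subscheme $Y=\Spec A$ of $\bA^\nu_k$, it provides a resolution
\begin{equation}\label{fI5}
0\to\Gamma(]Y[,\sO)\to W(A)_K\op{\xi}\to W\Omega^1_{A,K}\op{\xi}\to W\Omega^2_{A,K}\op{\xi}\to\cdots
\end{equation}
of the ring of functions on the tube of $Y$. The maps are linear for the differential operators on the affine space, and exactness comes with estimates that survive tensor products with arbitrary Banach spaces. Frobenius is used only in proving \eqref{fI5}. The base, the coefficients and the supports are introduced afterwards, which explains why so little is required of them.

Berthelot's proof of \eqref{fBe} goes through an integral comparison theorem on $Y$ for crystals that are flat over $W_n$ \cite[Th.~3.6]{Be12}. That theorem improves on results of \'Etesse \cite{Et88} and of Langer and Zink \cite{LZ04}. We show that it holds for all crystals (Theorem \ref{Crys}).

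Let us mention other related work. For smooth varieties over $k$, rigid cohomology is computed by the overconvergent de Rham-Witt complex of Davis, Langer and Zink (\cite{DLZ}, \cite{La18}), and coefficients are considered in that setting by Ertl \cite{Er13}. Our complexes live on a compactification, and we do not compare them with theirs. Dodd \cite{Do23} constructs de Rham-Witt resolutions for $\sD$-modules of level $0$ along smooth morphisms of smooth schemes. For singular varieties, Berthelot, Bloch and Esnault \cite{BBE} describe the part of slope $<1$ by Witt vectors, and Nakkajima \cite{Na12} describes all slopes by means of smooth hypercoverings. On the way to \eqref{fI5} we need descent of the groups $W\Omega^j_{A,K}$ along hypercoverings. For $j=0$ this is in \cite{BBE} and \cite{BS17}. For general $j$, Ertl and Miller \cite{EM19} treat regular schemes, assuming resolution of singularities in positive cohomological degrees. We include a proof of the statement we use.

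\medskip
The article is organized as follows. Section \ref{sCrys} deals with smooth schemes and proves the integral theorem, using a contracting homotopy on the forms of fractional weight. Section \ref{sDesc} establishes descent, first for tubes and then for Witt differentials; the second is extracted from the first by looking at bounded orbits of Frobenius. The Poincar\'e lemma is proved in section \ref{sPL}. In section \ref{sLoc} we combine it with a Tor-independence property to obtain a local comparison which is uniform in the coefficients. Section \ref{sMain} contains the construction of the complexes and the proof of \eqref{fI1} and \eqref{fI2}. In section \ref{sBe} we identify Berthelot's complex with one of ours, and we answer the question on higher slopes raised in \cite[Rem.~6.6]{Be12}.

\medskip
\noindent\textbf{General conventions}

1) Schemes over $k$ are separated and of finite type. A subscript $K$ means tensor product with $K$. The complex $W\Omega^\bullet=\varprojlim_nW_n\Omega^\bullet$ is the one of \cite{Il79}, also for singular schemes. We have $FV=VF=p$ on it, and the absolute Frobenius acts on $W\Omega^j$ by $\phi=p^jF$.

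2) A \emph{radius} is a number $\eta\in p^{\Q}$ with $p^{-1}<\eta<1$. We write $\bB^\nu$, $\bD^\nu$, $\bD^\nu_\eta$ for the closed unit polydisc, the open unit polydisc and the closed polydisc of radius $\eta$ over $K$. If $M$ is a Banach space and $\xi$ a finite set of variables, $M\cl{\xi}_\eta$ is the space of series $\sum m_n\xi^n$ with $|m_n|\eta^{|n|}\to0$, and $M\op{\xi}=\varprojlim_\eta M\cl{\xi}_\eta$. We write $\Lambda(dx)$ for the exterior algebra over $\Z$ on symbols $dx_i$.

3) Banach and Fr\'echet spaces are over $K$, and complexes of such spaces have continuous differentials. Since the valuation is discrete, every Banach space is isomorphic to some $c_0(J)$ and its closed subspaces are complemented \cite[\S10]{Sc02}. An acyclic complex of Banach spaces therefore has a continuous contraction. We also use that $R^1\varprojlim$ vanishes on a tower of Banach spaces whose transition maps have dense images.

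%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{De Rham-Witt cohomology of an arbitrary crystal}\label{sCrys}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{Weights}
We call an affine $k$-scheme \emph{standard} if each of its connected components is \'etale over a split torus. The standard open subsets of a smooth scheme form a basis of its topology.

Let $Y=\Spec A$ be \'etale over $\Spec k[t^{\pm1}]$, where $t=(t_1,\dots,t_r)$. Let $\tA$ be the $p$-adically complete lifting of $A$ that is formally \'etale over $W[t^{\pm1}]$, and put $\tY_n=\Spec\tA/p^n\tA$. The Frobenius lifting $t_i\mapsto t_i^p$ defines a homomorphism $t_F:\tA\to W(A)$ with $t_F(t_i)=[t_i]$.

Let $\Lambda$ be the exterior algebra over $W$ on the forms $\varepsilon_i=d\log t_i$. For $\alpha\in\Z[1/p]^r$, Deligne's complex of integral forms of weight $\alpha$ is
\[
I_\alpha=\Big\{t^\alpha\omega\ \Big|\ \omega\in\Lambda,\ \sum_i\alpha_i\varepsilon_i\wedge\omega\in\Lambda\Big\},
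\qquad d(t^\alpha\omega)=t^\alpha\sum_i\alpha_i\varepsilon_i\wedge\omega .
\]
For a class $c\in(\Z[1/p]/\Z)^r$, let $p^{s(c)}$ be its order and put $I(c)=\bigoplus_{\alpha\in c}I_\alpha$. This is a differential graded module over $I(0)=\Omega^\bullet_{W[t^{\pm1}]/W}$, free of finite rank over $W[t^{\pm1}]$. The description of the de Rham-Witt complex of a torus and \'etale base change \cite[I, 1.9, 1.14, 2.5, 2.12]{Il79} give
\begin{equation}\label{fWeights}
W_n\Omega^\bullet_Y=\bigoplus_{s(c)<n}\sO_{\tY_n}\otimes_{W[t^{\pm1}]}I(c)/p^{n-s(c)}I(c).
\end{equation}
In the limit, $W\Omega^j_A$ becomes through $t_F$ a product of copies of $\tA$. As $\tA$ is noetherian, it follows that \emph{$W\Omega^j_A$ is flat over $\tA$}. It also follows that $W\Omega^j_{A,K}$ is a Banach space with unit ball $W\Omega^j_A$.

\begin{thm}\label{Crys}
Let $Y$ be a smooth $k$-scheme and $\sE$ any crystal in $\sO_{Y/W_n}$-modules, with evaluation $\sE^W_n$ on $W_nY$. The comparison morphism of \cite[3.5]{Be12},
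\[
\RR u_{Y/W_n*}\sE\lra\sE^W_n\otimes_{W_n\sO_Y}W_n\Omega^\bullet_Y,
\]
is an isomorphism.
\end{thm}

\begin{proof}
The question is local, so we take $Y$ as in \ref{Weights}. Let $\sE_n$ be the evaluation of $\sE$ on $\tY_n$, and let $\vartheta_l$ be the action of $t_l\partial/\partial t_l$ on it. Since $\sE^W_n=t_F^*\sE_n$, the target is the direct sum over $c$ of the complexes $\sE_n\otimes_{W[t^{\pm1}]}I(c)/p^{n-s(c)}I(c)$, with differential
\[
\nabla(m\otimes\omega)=\sum_l\vartheta_l(m)\otimes\varepsilon_l\wedge\omega+m\otimes d\omega .
\]
The comparison morphism is represented by the inclusion of the summand $c=0$.

Let $c\neq0$ and $s=s(c)\geq1$. Choose $i$ such that $c_i$ has order $p^s$. The integers $p^s\alpha_i$, for $\alpha\in c$, are all congruent modulo $p$ to one integer $u$ prime to $p$. Let $h$ be $p^s$ times the interior product with $t_i\partial/\partial t_i$. On forms of weight $\alpha$,
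\[
dh+hd=p^s\alpha_i,\qquad h(\varepsilon_l\wedge\omega)+\varepsilon_l\wedge h(\omega)=p^s\delta_{il}\,\omega .
\]
The first identity shows that $h$ preserves $I_\alpha$. Since $h$ is $W[t^{\pm1}]$-linear, $1\otimes h$ acts on the summand of index $c$. For $\omega\in I_\alpha$ we get
\[
\big(\nabla(1\otimes h)+(1\otimes h)\nabla\big)(m\otimes\omega)=\big(p^s\alpha_i\,m+p^s\vartheta_i(m)\big)\otimes\omega .
\]
This endomorphism is congruent to $u$ modulo $p$, and $p$ is nilpotent, so it is an automorphism. It is also homotopic to zero. Hence the summand is acyclic.
\end{proof}

\begin{cor}
Let $i:X\inj Y$ be any closed immersion into a smooth $k$-scheme. Let $\sP^W_n$ be the divided power envelope of $\Ker(W_n\sO_Y\to W_n\sO_X)$, compatible with the divided powers of $VW_{n-1}\sO_Y$. Then
\[
\RR u_{X/W_n*}\sO_{X/W_n}\simeq\sP^W_n\otimes_{W_n\sO_Y}W_n\Omega^\bullet_Y .
\]
\end{cor}

\begin{proof}
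The functor $i_{\mathrm{crys}*}$ is exact, and $i_{\mathrm{crys}*}\sO_{X/W_n}$ is a crystal whose value on $W_nY$ is $\sP^W_n$ \cite[6.2]{BO}. Apply the theorem to this crystal.
\end{proof}

For regular immersions this is due to Berthelot \cite[Th.~3.10]{Be12}. Smoothness cannot be omitted from Theorem \ref{Crys}: for $Y=\Spec k[t]/(t^p)$, the space $H^0_{\mathrm{crys}}(Y/k)$ has infinite dimension. From now on we invert $p$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Descent for tubes and for Witt differentials}\label{sDesc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{Charts}
Let $Y=\Spec A$ be any affine $k$-scheme. A \emph{chart} of $Y$ is a finite family $a=(a_1,\dots,a_\nu)$ in $W(A)$ whose image $\bar a$ generates the $k$-algebra $A$. It embeds $Y$ in $\bA^\nu_k$. Put $P=K\cl{x_1,\dots,x_\nu}$, and choose a finite family $f=(f_i)$ in $W[x]$ lifting equations of $Y$. The closed tube $[Y]_\eta\subset\bB^\nu$ and the open tube $]Y[$ have rings of functions
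\[
O_\eta=P\cl{z}_\eta/(z_i-f_i),\qquad O=\varprojlim_\eta O_\eta .
\]
The relation $V(y)V(y')=pV(yy')$ gives
\begin{equation}\label{fV}
(VW(A))^n\subset p^{n-1}W(A).
\end{equation}
Thus elements of $VW(A)$ can be substituted in series of any radius. Now $f_i(a)\in VW(A)$, and $W(A)_K=W(A_{\mathrm{red}})_K$ is a Banach algebra. So $x\mapsto a$ defines continuous homomorphisms $\theta:O_\eta\to W(A)_K$.

Let $b\in W(A)^e$ be a second family, possibly empty. Let $T(a,b)\subset\bB^\nu\times\bB^e$ be the tube of $Y$ for the embedding $(\bar a,\bar b)$, with coordinates $(x,y)$, and put
\[
C(a,b)=\Gamma\big(T(a,b),\Omega^\bullet_{T(a,b)/\bB^e}\big).
\]
Suppose that each $W\Omega^j_{A,K}$ is a Banach space whose unit ball is the image of $W\Omega^j_A$. We know this for standard $Y$, and we will prove it for all $Y$ in Proposition \ref{Desc}. We can then form the complex
\[
L(A,b)=\Big(W\Omega^\bullet_{A,K}\op{\xi_1,\dots,\xi_e},\ \ d-\sum_idb_i\wedge\partial/\partial\xi_i\Big),
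\]
in which the elements $b_i+\xi_i$ are closed. By \eqref{fV}, the substitution $x\mapsto a$, $y\mapsto b+\xi$ defines a continuous map
\begin{equation}\label{fTheta}
\theta:C(a,b)\lra L(A,b).
\end{equation}
It commutes with the differentials, because polynomial forms are dense in the source.

\begin{lem}\label{Smooth}
If $Y$ is standard, \eqref{fTheta} is a quasi-isomorphism.
\end{lem}

\begin{proof}
Enlarging $a$ replaces $T(a,b)$ by its product with an open polydisc. So the assertion does not depend on $a$. If $\bar b=\bar b'$, the substitution $\xi\mapsto\xi+b'-b$ is an isomorphism $L(A,b)\to L(A,b')$ compatible with $\theta$. We may therefore assume that $Y$ is connected and that $a$ and $b$ lie in $t_F(\tA)$.

Then $\theta$ factors through the relative de Rham complex $\Omega^\bullet_{\tA,K}\op{\xi}$ of the tube of $Y$ in $\Spm\tA_K\times\bB^e$; here $\Omega^\bullet_{\tA}$ denotes continuous forms. The first map is a quasi-isomorphism, since the relative de Rham cohomology of a tube does not depend on the smooth embedding (\cite[1.4, 1.5]{Be97}, \cite[6.5]{LS07}).

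For the second map, let $q\geq p$ be a power of $p$ and $\eta=p^{-1/q}$. The $W$-module $\Xi\subset K[\xi]$ spanned by the monomials $\prod_ip^{-\lfloor n_i/q\rfloor}\xi_i^{n_i}$ is stable under the $\partial/\partial\xi_i$. Filter the morphism
\[
\Omega^\bullet_{\tA}\otimes_W\Xi\lra W\Omega^\bullet_A\otimes_W\Xi
\]
by the degree in $\xi$. On the graded pieces we find sums of copies of $\Omega^\bullet_{\tA}\to W\Omega^\bullet_A$, which is a quasi-isomorphism \cite[II, 1.4]{Il79}. The displayed morphism is thus a quasi-isomorphism of torsion free complexes. Completing $p$-adically and inverting $p$, we see that $\Omega^\bullet_{\tA,K}\cl{\xi}_\eta\to W\Omega^\bullet_{A,K}\cl{\xi}_\eta$ is a quasi-isomorphism. The transition maps in $\eta$ have dense images, so we can pass to the limit.
\end{proof}

\subsection{}\label{Hyper}
A morphism of affine $k$-schemes will be called a \emph{covering} if it is surjective on points with values in every valuation ring over $k$ whose fraction field is algebraically closed. Proper surjections and finite Zariski covers have this lifting property. By de Jong's theorem \cite[4.1]{dJ96}, every affine scheme therefore has a covering by a standard scheme. The construction of \cite[6.2]{De74} gives an augmented simplicial scheme $Y_\bullet\to Y_{-1}=Y$ such that, for $n\geq0$, the scheme $Y_n=\Spec A_n$ is standard and $Y_n\to(\mathrm{cosk}_{n-1}Y_\bullet)_n$ is a covering. We fix such a hypercovering.

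Choose a chart of each $Y_m$, $m\geq-1$, taking $a$ for $m=-1$. Let $a^{(n)}$ be the family of the pullbacks of these charts along all increasing injections $[m]\to[n]$. It is a chart of $Y_n$, and the face maps lift to coordinate projections. Hence the tubes $T(a^{(n)},b)$ form an augmented semi-simplicial space over $\bB^e$.

The next proposition is a form of Tsuzuki's descent theorem (\cite{Ts03}, see also \cite{ZB14}). We give a proof adapted to our situation. The functor of points used in it also underlies the stack-theoretic approach of Qin \cite{Qi26}; compare \cite{DA26}.

\begin{prop}\label{Tubes}
The morphism $C(a,b)\to\Tot_{n\geq0}C(a^{(n)},b)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Consider the category of affinoid spaces $\Spm B$ smooth over $\bB^e$, with the \'etale topology, and the complex of sheaves $\Omega^\bullet$ of forms relative to $\bB^e$. Its terms have no higher cohomology on affinoids \cite[3.2.5]{dJvdP}. For an affine scheme $H$ over $\bA^e_k$, define a presheaf by
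\[
H^\natural(\Spm B)=\mathrm{Hom}_{\bA^e_k}(\Spec B^\circ/B^{\circ\circ},H).
\]
If $H$ is closed in $\bA^\nu_k\times\bA^e_k$, with tube $T$, reduction gives a surjection of presheaves $T\to H^\natural$. Its \v{C}ech nerve has terms $T\times(\bD^\nu)^q$. These spaces are quasi-Stein, and their de Rham cohomology relative to $\bB^e$ is that of $T$, by integration on the open polydisc. Therefore
\[
\RR\Gamma(H^\natural,\Omega^\bullet)\riso\Gamma(T,\Omega^\bullet_{T/\bB^e}).
\]
It remains to see that $Y^\natural_\bullet\to Y^\natural$ becomes a hypercovering after sheafification. The functor $H\mapsto H^\natural$ commutes with finite limits, so it suffices to show that a covering $H'\to H$ induces a locally surjective map.

Take a section of $H^\natural$ over $\Spm B$, and a geometric point $\mathrm{Spa}(\kappa,\kappa^+)$ of the associated adic space, where $\kappa$ is the completed algebraic closure of the residue field. Let $\Spm B'$ run through its affinoid \'etale neighbourhoods. Then $\varinjlim B'^\circ/p=\kappa^+/p$ (see \cite[2.5]{Hu96}). Dividing by the nilradicals gives
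\[
\varinjlim B'^\circ/B'^{\circ\circ}=\kappa^+/\kappa^{\circ\circ}.
\]
This is a valuation ring with algebraically closed fraction field, so the section lifts to $H'$ over it. By finite presentation, it lifts over some $B'$. Since \'etale maps are open, finitely many such neighbourhoods cover $\Spm B$.
\end{proof}

For a Fr\'echet space $M$, let $\ell(M)$ be the space of bounded sequences $(m_n)_{n\geq0}$ in $M$. Following Grothendieck, we call $M$ \emph{quasinormable} if every open lattice $\fL$ contains an open lattice $\fL'$ such that, for each $s$, the set $p^{-s}\fL'$ lies in the sum of $\fL$ and a bounded set. Banach spaces are quasinormable, and so is $P\op{z}$, as one sees by truncating series. The property passes to finite products and to quotients. By Kiehl's theorem \cite{Ki67}, $O$ is a quotient of $P\op{z}$, so $O$ is quasinormable. The archimedean version of the following lemma is classical \cite{Pa71}.

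\begin{lem}\label{Bounded}
If $Q$ is an acyclic complex of quasinormable Fr\'echet spaces, then $\ell(Q)$ is acyclic.
\end{lem}

\begin{proof}
The space $\sZ\subset Q^i$ of cocycles is a quotient of $Q^{i-1}$ by the open mapping theorem, hence is quasinormable. We have to lift a bounded sequence in $Q^i/\sZ$ to a bounded sequence in $Q^i$. Choose a decreasing basis $(\fL_m)_{m\geq0}$ of open lattices of $Q^i$ such that every $p^{-s}\fL_m\cap\sZ$, $m\geq1$, lies in the sum of $\fL_{m-1}$ and a bounded subset of $\sZ$.

For each $m\geq1$, the given sequence has a lift $y^m$ contained in a multiple of $\fL_m$. The sequence $y^{m+1}-y^m$ lies in a multiple of $\fL_m\cap\sZ$. After subtracting from $y^{m+1}$ a bounded sequence in $\sZ$, we may assume that $y^{m+1}-y^m$ lies in $\fL_{m-1}$; and $y^{m+1}$ is still contained in a multiple of $\fL_{m+1}$. Do this successively for $m=1,2,\dots$. Then the $y^m$ converge termwise to a lift $y$, and $y-y^{m+1}$ lies in $\fL_m$ for all $m$. So $y$ is bounded.
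\end{proof}

\subsection{}\label{Phi}
For a $p$-adically complete $W$-module $M$ we put $\ell(M)=(M^{\N})_K$. For the unit ball of a Banach space, this agrees with the previous definition. Let $M$ be such a module or a Fr\'echet space, with a continuous Frobenius-semilinear endomorphism $\phi$. For $j\geq0$, define a complex in degrees $0$ and $1$ by
\[
\Phi_j(M)=\big[\ell(M)\xrightarrow{\ \delta_j\ }\ell(M)\big],\qquad\delta_j(m)_n=p^jm_{n+1}-\phi(m_n).
\]
It has an augmentation $m\mapsto m_0$ to $M_K$. The map $(m_n)\mapsto(p^nm_n)$, applied in both degrees, is a morphism $\Phi_{j+1}(M)\to\Phi_j(M)$ compatible with the augmentations. Let $G_j(M)$ be its cone. We extend $\Phi_j$ and $G_j$ to complexes by taking total complexes. We will use two facts.

a) \emph{If $\phi=p^j\psi$, where the iterates of $\psi$ are equicontinuous (which is automatic for an endomorphism of a complete $W$-module), then $\Phi_j(M)\to M_K$ is a quasi-isomorphism.} Indeed, the equation $\delta_j(m)=y$ reads $m_{n+1}=\psi(m_n)+p^{-j}y_n$. It has one solution with prescribed $m_0$, and this solution is bounded by the ultrametric inequality.

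b) \emph{For every $A$ and every $i<j$, the complex $\Phi_j(W\Omega^i_A)$ is acyclic.} If $\mathrm{sh}$ denotes the shift of sequences, we have $\delta_j=p^iF\circ(p^{j-i-1}V\,\mathrm{sh}-1)$. The first factor is invertible on $\ell(W\Omega^i_A)$, because $FV=VF=p$. The second is inverted by a geometric series, because $V^nW\Omega^i_A$ maps to zero in $W_n\Omega^i_A$.

We obtain quasi-isomorphisms, natural in $A$ and compatible as $j$ varies,
\begin{equation}\label{fPhi}
\Phi_j(W\Omega^\bullet_A)\longleftarrow\Phi_j(W\Omega^{\geq j}_A)\lra W\Omega^{\geq j}_{A,K}.
\end{equation}
In particular, there is a natural chain of quasi-isomorphisms
\begin{equation}\label{fG}
G_j(W\Omega^\bullet_A)\simeq W\Omega^j_{A,K}[-j].
\end{equation}

\begin{prop}\label{Desc}
For every $j$, the sequence
\[
0\to W\Omega^j_{A,K}\to W\Omega^j_{A_0,K}\to W\Omega^j_{A_1,K}\to\cdots
\]
is exact, and $W\Omega^j_{A,K}$ is a Banach space whose unit ball is the image of $W\Omega^j_A$.
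\end{prop}

\begin{proof}
A surjection of rings, with kernel $J$, induces a surjection on $W\Omega^j$. Indeed it does so at each finite level, and the kernels, being the differential graded ideals generated by the $W_n(J)$ \cite[Lemma 2.4]{GH06}, have surjective transition maps. For large $n$, the $n$-th power of Frobenius on $A$ factors through $A_{\mathrm{red}}$. The kernel of $W\Omega^j_A\to W\Omega^j_{A_{\mathrm{red}}}$ is then killed by $V^n\phi^n=p^{(j+1)n}$. So we may assume that $A$ is reduced.

Choose all the charts in \ref{Hyper} to consist of Teichm\"uller representatives, and take $b$ empty. The Frobenius lifting $x\mapsto x^p$ gives an endomorphism $\phi$ of $C=O\otimes\Lambda(dx)$. It preserves each closed tube, and $p^{-i}\phi$ does not increase the supremum norms on $C^i$. By Lemma \ref{Smooth} and Proposition \ref{Tubes}, the $\phi$-equivariant map $C\to\Tot_nW\Omega^\bullet_{A_n,K}$ is a quasi-isomorphism. Apply Lemma \ref{Bounded} to its cone and use \eqref{fG}. We get
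\begin{equation}\label{fGC}
G_j(C)\simeq\big(W\Omega^j_{A_0,K}\to W\Omega^j_{A_1,K}\to\cdots\big)[-j].
\end{equation}
By \ref{Phi} a), $G_j(C^i)$ is acyclic for $i>j$, and has no cohomology in degrees $>0$ for $i=j$. For $i<j$, it vanishes in degrees $>1$ by construction. Thus $G_j(C)$ has no cohomology in degrees $>j$. This proves exactness at $W\Omega^j_{A_n,K}$ for $n\geq1$. Moreover, \eqref{fGC} identifies $H^j(G_j(C))$ with
\[
H=\Ker\big(W\Omega^j_{A_0,K}\to W\Omega^j_{A_1,K}\big).
\]

We next factor this identification through $W\Omega^j_{A,K}$. We must work integrally, since this space is not yet known to be separated. Take $\eta=p^{-1/p}$, and let $\sR\subset O_\eta$ be the image of $W\cl{x,u}$ under $u_i\mapsto f_i^p/p$. It is an open bounded subring, stable under the $\partial/\partial x_l$. It is stable under $\phi$, because $\phi(f_i)\in f_i^p+pW[x]\subset p\sR$. By \eqref{fV}, $\theta$ maps $\sR$ into the torsion free ring $W(A)$. We obtain a $\phi$-equivariant map
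\[
\theta^\circ:\sR\otimes\Lambda(dx)\lra W\Omega^\bullet_A,\qquad h\,dx_I\mapsto\theta(h)\,da_I .
\]
The derivation $p(d\theta^\circ-\theta^\circ d):\sR\to W\Omega^1_A$ vanishes on $W[x]$ and on the $u_i$. As $W\Omega^1_A$ is $p$-adically separated, it vanishes on $\sR$. So $p\theta^\circ$ is a morphism of complexes, and $\theta^\circ$ induces a morphism of complexes $\ell(C)\to\ell(\sR\otimes\Lambda(dx))\to\ell(W\Omega^\bullet_A)$. By \eqref{fG} we get a map
\[
v:H^j(G_j(C))\lra W\Omega^j_{A,K}
\]
whose composite with $W\Omega^j_{A,K}\to H$ is the above isomorphism.

The quasi-isomorphism $\Omega^\bullet_{W\cl{x}}\to W\Omega^\bullet_{k[x]}$ identifies $H^j(G_j(\Omega^\bullet_{W\cl{x}}))$ with $W\Omega^j_{k[x],K}$. By naturality, the surjection $W\Omega^j_{k[x],K}\to W\Omega^j_{A,K}$ factors through $v$. Hence $v$ is surjective, and $W\Omega^j_{A,K}\to H$ is bijective.

Finally, the quotient of $W\Omega^j_A$ by its torsion now embeds in $W\Omega^j_{A_0}$. It is therefore $p$-adically separated, and it is complete because $W\Omega^j_A$ is.
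\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Poincar\'e lemma}\label{sPL}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{DefQ}
In this section and the next, we fix an affine scheme $Y=\Spec A$ and a chart $a=(a_1,\dots,a_\nu)$. Put $M^j=W\Omega^j_{A,K}$. These Banach spaces vanish for $j>\nu$, and they are $P$-modules through $\theta$.

The tube $[Y]_\eta$ is stable under translation by $\bD^\nu_\eta$. So $h\mapsto h(a+\xi)$ is a continuous homomorphism $O_\eta\to M^0\cl{\xi}_\eta$. It is the first map of a complex
\[
Q_\eta=\big[O_\eta\to M^0\cl{\xi}_\eta\to M^1\cl{\xi}_\eta\to\cdots\to M^\nu\cl{\xi}_\eta\big],
\]
whose other maps are $d-\sum_ida_i\wedge\partial/\partial\xi_i$. We denote all these differentials by $D$. On $M^j\cl{\xi}_\eta$, let $x_i$ act as $a_i+\xi_i$, and let $\partial/\partial x_i$ act as $\partial/\partial\xi_i$. Then $D$ commutes with both operators. The construction is modelled on Grothendieck's linearization of the de Rham complex \cite[\S6]{BO}.

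\begin{thm}\label{Poincare}
{\normalfont(i)} The complex $Q=\varprojlim_\eta Q_\eta$ is acyclic.

{\normalfont(ii)} For every radius $\eta$ there is a radius $\eta'>\eta$ such that, for every Banach space $N$, the morphism $Q_{\eta'}\hot_KN\to Q_\eta\hot_KN$ is zero on cohomology.
\end{thm}

\begin{proof}
(i) Take $b=a$ in section \ref{sDesc}, and consider the commutative square
\[
\begin{CD}
C(a,a)@>{\theta}>>L(A,a)\\
@VVV @VVV\\
\Tot_nC(a^{(n)},a)@>{\theta}>>\Tot_nL(A_n,a).
\end{CD}
\]
The left and bottom arrows are quasi-isomorphisms, by Proposition \ref{Tubes} and Lemma \ref{Smooth}. The exact sequences of Proposition \ref{Desc} have continuous contractions, so they stay exact after applying $(-)\op{\xi}$. Hence the right arrow is a quasi-isomorphism, and so is the top one.

The second projection makes $T(a,a)$ the product of $]Y[$ with $\bD^\nu$. Thus $O\to C(a,a)$, $h\mapsto h(y)$, is a quasi-isomorphism. Its composite with $\theta$ is $h\mapsto h(a+\xi)$, which proves (i).

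(ii) The complex $Q$ is a bounded complex of Fr\'echet spaces, with dense image in each $Q_\eta$. By (i) and the open mapping theorem, each radius $\eta$ admits a radius $\eta^+>\eta$ with the following property:
\begin{itemize}
\item[$(*)$] a sequence of cocycles of $Q$ tending to $0$ in $Q_{\eta^+}$ is the image under $D$ of a sequence in $Q$ tending to $0$ in $Q_\eta$.
\end{itemize}
Put $\eta'=(\eta^+)^+$. Let $z$ be a cocycle of $Q_{\eta'}$, and choose $z_n\in Q$ tending to $z$. The $Dz_n$ tend to $0$ in $Q_{\eta'}$. By $(*)$ we have $Dz_n=Dw_n$, with $w_n\to0$ in $Q_{\eta^+}$. The $z'_n=z_n-w_n$ are cocycles of $Q$ tending to $z$ in $Q_{\eta^+}$. Put $z'_{-1}=0$. By $(*)$ again, $z'_n-z'_{n-1}=Dy_n$, with $y_n\to0$ in $Q_\eta$. Then $z=D(\sum_ny_n)$ in $Q_\eta$. This settles the case $N=K$.

The pairs $(z,y)\in Q^i_{\eta'}\times Q^{i-1}_\eta$ such that $Dz=0$ and $Dy$ is the image of $z$ form a Banach space. We have just seen that it maps onto the space of cocycles of $Q^i_{\eta'}$. By the open mapping theorem, every family of cocycles tending to $0$ lifts to a family of pairs tending to $0$. This is the assertion for $N=c_0(J)$, hence for all $N$.
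\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tor-independence and the local comparison}\label{sLoc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{EtaMod}
Let $\bS=\Spf R$, where $R$ is a flat $W$-algebra, $p$-adically complete and topologically of finite type. Let $\Sigma\subset[Y]_\eta\times\bS_K$ be an affinoid subdomain. Let $N$ be a finite $\sO(\Sigma)$-module with an integrable connection relative to $\bS_K$, given by operators $\partial_1,\dots,\partial_\nu$. We call $N$ an \emph{$\eta$-module} if, for every $m\in N$, the Taylor series
\[
\tau(m)=\sum_{n\in\N^\nu}\frac{\partial^n(m)}{n!}\,\xi^n
\]
lies in $N\cl{\xi}_\eta$. We do not assume that $N$ is projective. By the Banach-Steinhaus theorem, the numbers $\|\partial^n/n!\|\,\eta^{|n|}$ are then bounded. So $\tau=\exp(\sum_i\xi_i\partial_i)$ is an automorphism of $N\cl{\xi}_\eta$, with inverse $\exp(-\sum_i\xi_i\partial_i)$. It satisfies
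\begin{equation}\label{fTau}
\tau x_i\tau^{-1}=x_i+\xi_i,\qquad\tau\,\frac{\partial}{\partial\xi_i}\,\tau^{-1}=\frac{\partial}{\partial\xi_i}-\partial_i .
\end{equation}
For a radius $\rho\leq\eta$, the restriction $N_\rho=O_\rho\hot_PN$ of $N$ to $\Sigma\cap([Y]_\rho\times\bS_K)$ is a $\rho$-module.

If $B$ is a Banach $P$-module, let $\Kos(B,N)$ be the Koszul complex of $B\hot_KN$ for the operators $x_i\otimes1-1\otimes x_i$, placed in degrees $[-\nu,0]$. We say that $B$ and $N$ are \emph{Tor-independent} if this complex is exact in negative degrees and its $H^0$ is separated. In that case it is a resolution of the Banach space $B\hot_PN$.

\begin{prop}\label{Tor}
Let $N$ be an $\eta$-module.

{\normalfont(i)} Every affinoid $P$-algebra $B$ is Tor-independent of $N$.

{\normalfont(ii)} For every $j$, the module $M^j=W\Omega^j_{A,K}$ is Tor-independent of $N$.
\end{prop}

\begin{proof}
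(i) The module $B\hot_KN$ is finite over an affinoid algebra. So it is noetherian, and its submodules are closed. Put $z_i=1\otimes x_i-x_i\otimes1$; then $[1\otimes\partial_i,z_l]=\delta_{il}$. Hence $\partial_i$ acts on the quotient by $z_1,\dots,z_{i-1}$, and preserves the submodule of elements killed by a power of $z_i$. On this submodule we have $z_i^n=0$ for some $n$. The relation $[\partial_i,z_i^n]=nz_i^{n-1}$ and descending induction show that the submodule is zero. Thus each $z_i$ is injective modulo the preceding ones, and (i) follows.

(ii) Let $A\to A'$ be a homomorphism, with $\Spec A'$ standard and connected. We first prove that $M'=W\Omega^j_{A',K}$ is Tor-independent of $N$. Lift the images of the $\bar a_i$ to elements $\tilde a_i\in\tA'$, and put $v_i=a_i-t_F(\tilde a_i)\in VW(A')$. By \eqref{fV}, the series $\exp(\sum_iv_i\otimes\partial_i)$ converges to an automorphism of $M'\hot_KN$. It conjugates $a_i\otimes1-1\otimes x_i$ into $t_F(\tilde a_i)\otimes1-1\otimes x_i$. Viewing $\tA'_K$ as a $P$-algebra through $\tilde a$, we obtain
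\[
\Kos(M',N)\simeq M'\hot_{\tA'_K}\Kos(\tA'_K,N).
\]
By (i), it is enough to check that $M'\hot_{\tA'_K}-$ preserves short exact sequences of Banach $\tA'_K$-modules. By the open mapping theorem, such a sequence comes from a short exact sequence of open bounded $\tA'$-submodules. These are torsion free, so the sequence stays exact modulo $p^n$. It stays exact after tensoring with $W\Omega^j_{A'}$, which is flat by \ref{Weights}. Taking the limit over $n$ and inverting $p$ gives the claim.

Now apply $\Kos(-,N)$ to the exact sequence of Proposition \ref{Desc}. The functor $-\hot_KN$ keeps this sequence exact. By the case just treated,
\[
\Kos(M^j,N)\simeq\big(W\Omega^j_{A_0,K}\hot_PN\to W\Omega^j_{A_1,K}\hot_PN\to\cdots\big).
\]
The left side lies in degrees $\leq0$ and the right side in degrees $\geq0$. So only $H^0$ can be nonzero. It injects continuously into the Banach space $W\Omega^j_{A_0,K}\hot_PN$, hence is separated.
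\end{proof}

\subsection{}\label{DefW}
To an $\eta$-module $N$ we attach its de Rham complex $\sD(N)=N\otimes\Lambda(dx)$ and its \emph{de Rham-Witt complex}
\[
\sW(N)=M^\bullet\hot_PN,\qquad\nabla(\omega\otimes m)=d\omega\otimes m+\sum_ida_i\wedge\omega\otimes\partial_i(m).
\]
The operator $\nabla$ is well defined, since on $M^\bullet\hot_KN$ it commutes with $a_i\otimes1-1\otimes x_i$. There is a morphism of complexes
\[
\gamma_N:\sD(N)\lra\sW(N),\qquad m\,dx_I\mapsto da_I\otimes m .
\]

\begin{thm}\label{Local}
For every radius $\eta$ there is a radius $\eta'>\eta$, depending only on $A$, $a$ and $\eta$, with the following property. For every $\bS$ and every $\eta'$-module $N$, the restriction morphism
\[
\mathrm{Cone}(\gamma_N)\lra\mathrm{Cone}(\gamma_{N_\eta})
\]
is zero on cohomology.
\end{thm}

\begin{proof}
Consider constructions which attach a complex to each pair consisting of a radius $\eta$ and an $\eta$-module $N$, together with transitive restriction maps from $(\eta,N)$ to $(\rho,N_\rho)$. Call such a construction \emph{negligible} if it has the property stated in the theorem. An extension of two negligible constructions is negligible: use the long exact sequence and enlarge the radius twice.

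By Theorem \ref{Poincare} (ii), $Q_\eta\hot_KN$ is negligible. So is the total complex $\Kos(Q_\eta,N)$, which is a successive extension of $2^\nu$ shifted copies of it. We compute this complex term by term. By Proposition \ref{Tor} (i), $\Kos(O_\eta,N)$ is a resolution of $O_\eta\hot_PN$. This module is $N$, because $\Sigma$ lies over the subdomain $[Y]_\eta$. By \eqref{fTau}, $\tau$ conjugates $a_i+\xi_i-x_i$ into $a_i-x_i$. It therefore induces isomorphisms
\[
\Kos(M^j\cl{\xi}_\eta,N)\riso\Kos(M^j,N)\cl{\xi}_\eta ,
\]
and by Proposition \ref{Tor} (ii) the target is a resolution of $\sW^j(N)\cl{\xi}_\eta$. Using the second formula of \eqref{fTau}, we conclude that the complex
\begin{equation}\label{fQN}
N\xrightarrow{\ \tau\ }\sW^0(N)\cl{\xi}_\eta\lra\sW^1(N)\cl{\xi}_\eta\lra\cdots
\end{equation}
is negligible, the unlabelled arrows being $\nabla-\sum_ida_i\wedge\partial/\partial\xi_i$.

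The operators $\partial_i$ on $N$ and $\partial/\partial\xi_i$ on the other terms define commuting endomorphisms of \eqref{fQN}. Their de Rham complex is again a successive extension of $2^\nu$ shifted copies of \eqref{fQN}, so it is negligible. Up to a shift, it is the cone of
\[
\alpha=\tau\otimes1:\sD(N)\lra\sW(N)\cl{\xi}_\eta\otimes\Lambda(dx),
\]
where the target has the differential $\nabla+\sum_i(dx_i-da_i)\wedge\partial/\partial\xi_i$. Setting $d\xi_i=dx_i-da_i$ identifies this target with the tensor product of complexes $\sW(N)\hot_K\Gamma(\bD^\nu_\eta,\Omega^\bullet)$.

Let $\beta$ be the projection of the latter complex to $\sW(N)$ given by $\xi=0$, $d\xi=0$. Then $\beta\alpha=\gamma_N$. On the kernel of $\beta$, take the interior product with $\sum_i\xi_i\partial/\partial\xi_i$ and divide by the total degree in $\xi$ and $d\xi$. This operator is continuous from any radius to any smaller one, and it is a homotopy between the restriction map and zero. So the cone of $\beta$ is negligible. The cone of $\gamma_N$ sits in a natural exact triangle between the cones of $\alpha$ and $\beta$, and the theorem follows.
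\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The comparison theorem over a base}\label{sMain}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{Data}
Let $\bS=\Spf R$ be as in \ref{EtaMod}, and put $S=\Spec R/pR$. Let $X$ be an $S$-scheme, $Z\subset X$ a closed subset, and $U=X\setminus Z$. Let $E$ be a finitely presented isocrystal on $U/\bS$, overconvergent along $Z$.

We recall what we need about rigid cohomology from \cite[Ch.~5--8]{LS07} and \cite{CT03}. Given a closed embedding of $X$ in a smooth formal $\bS$-scheme, $E$ is represented by a coherent module $\sE$ on a strict neighbourhood of $]U[$ in $]X[$, with an integrable connection relative to $\bS_K$. Its Taylor isomorphism is defined on a strict neighbourhood of the tube of $U$ for the diagonal embedding. The complexes
\[
\RR\Gamma\rig((U,X)/\bS,E)\quad\text{and}\quad\RR\Gamma\rigc((U,X)/\bS,E)
\]
are the hypercohomologies of $j^\dagger(\sE\otimes\Omega^\bullet)$ and of $\RR\underline{\Gamma}_{]U[}(\sE\otimes\Omega^\bullet)$, with forms taken relative to $\bS_K$. A morphism between two such embeddings induces isomorphisms on both. In general they are defined by the \v{C}ech complex of a finite affine cover with embeddings. They do not change if $X$ is replaced by a proper $X$-scheme which is isomorphic to it over $U$. When $X$ is proper over $S$, they are the derived sections on $\bS_K$ of the rigid direct image of $E$ under $U\to S$, without and with compact supports.

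Let $Y$ be a $k$-scheme and $X\inj Y\times_kS$ a closed $S$-immersion. For an open subset $Y'\subset Y$, we write $X'$, $Z'$, $U'$ for its inverse images in $X$, $Z$, $U$. We call $Y'$ \emph{small} if it is affine and $Z'$ is the zero set of one function on $X'$. \emph{We assume that the small open subsets cover $Y$.} This is automatic if $Z$ is empty. For any pair $(U,X)$ it holds with $Y=X$ and the graph embedding, once $Z$ has been blown up. So every rigid cohomology group above is covered by this setting.

\subsection{}\label{Constr}
Let $Y'=\Spec A$ be small, and let $a$ be a chart of $Y'$. It embeds $X'$ in $\widehat{\bA}^\nu_{\bS}$, and the closed tubes $[X']_\eta$ are affinoid subdomains of $[Y']_\eta\times\bS_K$. Let $g\in R\cl{x}$ lift an equation of $Z'$. For $\eta<\lambda\leq\mu\leq1$ in $p^{\Q}$, with $\lambda<1$, put
\[
\Sigma_\eta[\lambda,\mu]=[X']_\eta\cap\{\lambda\leq|g|\leq\mu\}.
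\]
This affinoid is stable under translation by $\bD^\nu_\eta$. For fixed $\eta$, any strict neighbourhood of $]U'[$ contains $\Sigma_\eta[\lambda,1]$ when $\lambda$ is close to $1$. Likewise, any strict neighbourhood for the diagonal embedding contains $\Sigma_\eta[\lambda,1]\times\bD^\nu_\eta$. Hence, for $\lambda$ close to $1$ and for all $\mu$,
\[
N_\eta[\lambda,\mu]=\Gamma(\Sigma_\eta[\lambda,\mu],\sE)
\]
is an $\eta$-module. Let $\sF$ be either of the functors $\sD$, $\sW$ of \ref{DefW}, and define
\begin{gather*}
\sF_\eta=\varinjlim_{\lambda\to1}\sF(N_\eta[\lambda,1]),\qquad
\sF^\partial_\eta=\varinjlim_{\lambda\to1}\,\varprojlim_{\mu<1}\sF(N_\eta[\lambda,\mu]),\\
\sF_{\cc,\eta}=\Tot\big(\sF_\eta\to\sF^\partial_\eta\big).
\end{gather*}
These complexes do not depend on $g$. Indeed, if $g'$ is another choice, there is an $n$ such that $|g|^n\leq\max(|g'|,\eta)$ and $|g'|^n\leq\max(|g|,\eta)$ on $[X']_\eta$, so the two systems of affinoids are cofinal in each other. Finally, put $\eta_m=p^{-1/p^m}$ for $m\geq1$, and
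\[
\sF(Y',a)=\holim_m\sF_{\eta_m},\qquad\sF_\cc(Y',a)=\holim_m\sF_{\cc,\eta_m}.
\]
Here $\holim_m$ is the total complex of the map $1-\mathrm{res}:\prod_m\to\prod_m$.

All these complexes, and the morphisms $\gamma$ between them, are functorial in the pair $(Y',a)$. More precisely, let $Y''\subset Y'$ be small, with a chart $a''$. A map of index sets that sends each $a_i$ to its restriction defines a morphism of affine spaces which respects the closed tubes, and we pull back along it.

\begin{lem}\label{Indep}
Enlarging the chart induces isomorphisms of complexes on $\sW(Y',a)$ and $\sW_\cc(Y',a)$.
\end{lem}

\begin{proof}
Add one element $a_0$ to the chart, with coordinate $x_0$. Choose $h\in W[x]$ such that $v=a_0-h(a)$ lies in $VW(A)$, and put $z=x_0-h(x)$. Each module $N=N_\eta[\lambda,\mu]$ is replaced by $N\cl{z}_\eta$. So $\sW^j(N)$ is replaced by $\sW^j(N)\cl{z}_\eta/(z-v)$. By \eqref{fV} and the inequality $\eta>p^{-1}$, we can divide by $z-v$ with remainder, and this quotient is $\sW^j(N)$.
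\end{proof}

Taking the direct limit over the finite subsets of $W(A)$ that are charts, we obtain presheaves of complexes $\sF(Y')$ and $\sF_\cc(Y')$ on the small open subsets of $Y$. For $\sF=\sW$, the lemma shows that any one chart computes them. We denote by $\sW^\bullet_Y(E)$ and $\sW^\bullet_{Y,\cc}(E)$ the associated complexes of sheaves of $R_K$-modules on $Y$.

\begin{thm}\label{Main}
Let $\bS$, $U\subset X\inj Y\times_kS$ and $E$ be as in {\normalfont\ref{Data}}. There are canonical isomorphisms in $D(R_K)$
\begin{align*}
\RR\Gamma\rig((U,X)/\bS,E)&\riso\RR\Gamma(Y,\sW^\bullet_Y(E)),\\
\RR\Gamma\rigc((U,X)/\bS,E)&\riso\RR\Gamma(Y,\sW^\bullet_{Y,\cc}(E)).
\end{align*}
They are functorial in $E$, and compatible with forgetting supports and with pullback along morphisms $\bS'\to\bS$. If $Y$ is small, the two cohomologies are computed by the complexes $\sW(Y,a)$ and $\sW_\cc(Y,a)$, for any chart $a$.
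\end{thm}

\begin{proof}
Fix a small $Y'$ and a chart $a$. We first show that
\begin{equation}\label{fGamma}
\gamma:\sD(Y',a)\to\sW(Y',a)\quad\text{and}\quad\gamma:\sD_\cc(Y',a)\to\sW_\cc(Y',a)
\end{equation}
are quasi-isomorphisms. Let $\Gamma_\eta[\lambda,\mu]$ be the cone of $\gamma$ for the module $N_\eta[\lambda,\mu]$. Given $\eta$, choose $\eta'$ as in Theorem \ref{Local}. We have
\[
\Sigma_\eta[\lambda,\mu]\subset\Sigma_{\eta'}[\lambda,\mu]\cap([Y']_\eta\times\bS_K).
\]
So $\Gamma_{\eta'}[\lambda,\mu]\to\Gamma_\eta[\lambda,\mu]$ is zero on cohomology, for all $\lambda$ close to $1$ and all $\mu$. The essential point is that $\eta'$ depends neither on $\lambda$ nor on $\mu$.

Take $\mu=1$ and pass to the direct limit in $\lambda$. We see that the cohomology groups of the cones of $\sD_\eta\to\sW_\eta$ form a pro-zero system in $\eta$. For $\mu<1$, the inclusions $\Sigma_\eta[\lambda,\mu]\subset\Sigma_\eta[\lambda,\mu']$ are Weierstrass domains, so the transition maps in $\mu$ have dense images. This gives exact sequences
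\[
0\to R^1\varprojlim_\mu H^{q-1}(\Gamma_\eta[\lambda,\mu])\to H^q\big(\varprojlim_\mu\Gamma_\eta[\lambda,\mu]\big)\to\varprojlim_\mu H^q(\Gamma_\eta[\lambda,\mu])\to0 .
\]
Restriction from $\eta'$ to $\eta$ is zero on the outer terms. Hence restriction from $(\eta')'$ to $\eta$ is zero on the middle term. Passing to the limit in $\lambda$, we see that the cones of $\sD^\partial_\eta\to\sW^\partial_\eta$ also have pro-zero cohomology. The homotopy limit of a tower with pro-zero cohomology is acyclic. So the maps \eqref{fGamma} are quasi-isomorphisms.

Next we identify their sources. Let $\sG$ be $j^\dagger(\sE\otimes\Omega^\bullet)$ in the first case and $\RR\underline{\Gamma}_{]U'[}(\sE\otimes\Omega^\bullet)$ in the second. The closed tubes form an increasing admissible cover of $]X'[$, so
\[
\RR\Gamma(]X'[,\sG)=\RR\varprojlim_m\RR\Gamma([X']_{\eta_m},\sG).
\]
In the first case, $\RR\Gamma([X']_\eta,\sG)$ is $\sD_\eta$, by the quasi-compactness of $[X']_\eta$ and the acyclicity of coherent sheaves on affinoids. In the second case, excision shows that it is, for any $\lambda$ close to $1$, the fibre of the restriction map from the de Rham cohomology of $\Sigma_\eta[\lambda,1]$ to that of
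\[
\Sigma_\eta[\lambda,1]\,\cap\,]Z'[\ =\bigcup_{\mu<1}\Sigma_\eta[\lambda,\mu].
\]
This last space is quasi-Stein, so we find $\sD_{\cc,\eta}$. Thus $\sD(Y',a)$ and $\sD_\cc(Y',a)$ compute the two rigid cohomologies of $(U',X')$. By independence of the embedding, so do their direct limits $\sD(Y')$ and $\sD_\cc(Y')$. This proves the last assertion.

It remains to glue. We write the argument for $\sD$; it is the same for $\sD_\cc$. Let $\sD^\sim$ be the associated complex of sheaves, and let $\pi:\,]X'[\,\to Y'$ be specialization followed by projection. For a principal open subset $Y''\subset Y'$, the natural map $\RR\Gamma(\pi^{-1}(Y''),\sG)\to\sD(Y'')$ comes from a morphism between two smooth embeddings of $X''$, hence is a quasi-isomorphism. Therefore $\sD^\sim|_{Y'}$ represents $\RR\pi_*\sG$, and $\sD(Y')\to\RR\Gamma(Y',\sD^\sim)$ is an isomorphism.

Choose a finite cover of $Y$ by small open subsets. Their intersections are small, and the union of the restricted charts is a chart on each intersection. By the previous paragraph, $\RR\Gamma(Y,\sD^\sim)$ is the \v{C}ech complex of the presheaf $\sD$ for this cover. That is the complex defining $\RR\Gamma\rig((U,X)/\bS,E)$. On the other hand, \eqref{fGamma} shows that $\gamma:\sD^\sim\to\sW^\bullet_Y(E)$ is a quasi-isomorphism. This gives the required isomorphism. The morphism $\gamma$ involves no choice, and the stated compatibilities already hold for the presheaves.
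\end{proof}

\subsection{}\label{Examples}
Every affinoid subdomain of $\bS_K$ is the generic fibre of some $\bS'\to\bS$, and tubes commute with this base change. So the theorem describes the rigid direct images as sheaves on $\bS_K$, using a single scheme $Y$. Let us make the complexes explicit in three cases.

a) If $Z$ is empty, the transition maps in $\eta$ are maps of Banach spaces with dense images. The homotopy limit can then be replaced by the ordinary limit $\varprojlim_\eta\sW_\eta$.

b) Let $\bS=\Spf W$ and $Y=X$. Since $M^j$ is an $O_\eta$-module for every radius, we have $M^j\hot_PO_\eta=M^j$. So $\sW_\eta$ and $\sW_{\cc,\eta}$ do not depend on $\eta$, and the homotopy limit can be dropped. For constant coefficients, and $Z'$ defined by $\bar g\in A$, the terms of $\sW_\eta$ are
\[
\varinjlim_r\,W\Omega^j_{A,K}\cl{T}/([\bar g]^rT-p).
\]
If $Z$ is empty and $E$ is arbitrary, we get $E^W\otimes_{W\sO_{X,K}}W\Omega^\bullet_{X,K}$, where $E^W$ is given on a chart by $W(A)_K\otimes_{\theta,O_\eta}\Gamma([X']_\eta,\sE)$. This is \eqref{fI3}.

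c) Let $\bS=\Spf W\cl{s_1,\dots,s_e}$, let $X\to S$ be given by functions $f_1,\dots,f_e$, and take $Y=X$, $Z$ empty and $E$ constant. Use charts that begin with $[f_1],\dots,[f_e]$, and put $\xi_i=s_i-x_i$ for $i\leq e$. The closed tube has ring of functions $O_\eta\cl{\xi}_\eta$, and a) gives the complex \eqref{fI4}.

\begin{rmk}
Our complexes use the absolute de Rham-Witt complex of $Y$, and the base enters through the coefficients. The relative complex $W\Omega^\bullet_{X/S}$ of \cite{LZ04} cannot replace them in this generality. For the inclusion of the origin in $S=\bA^1_k$, it reduces to $W$, whereas the rigid cohomology relative to $\Spf W\cl{s}$ is $K\op{s}$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation with Berthelot's complex and with slopes}\label{sBe}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now return to the setting of \cite{Be12}: $\bS=\Spf W$, $Z$ is empty, $E$ is constant, and $X$ is closed in a smooth scheme $Y$. We abbreviate Berthelot's complex $\sA^W_{X,Y}\hot_{W\sO_Y}W\Omega^\bullet_Y$ to $\sA^\bullet_{X,Y}$. It is defined by completing for the canonical topology of the de Rham-Witt complex, while we have used the $p$-adic topology. The difference disappears in the limit over the radii.

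\begin{prop}\label{Same}
The complex of sheaves associated with $\varprojlim_\eta\sW_\eta$ is canonically isomorphic to $\sA^\bullet_{X,Y}$. Under this isomorphism, Theorem {\normalfont\ref{Main}} gives the comparison of \cite[Th.~5.2]{Be12}.
\end{prop}

\begin{proof}
Let $Y=\Spec A$ be standard and connected, and lift equations of $X$ to a family $\tilde f$ in $\tA$. Put $\widetilde O_\eta=\tA_K\cl{z}_\eta/(z-\tilde f)$. By \ref{Weights} we have $W\Omega^j_A=\tA^J$ for some set $J$. Write $\ell_J$ for bounded families indexed by $J$.

By \cite[Prop.~5.6]{Be12}, Berthelot's complex can be computed with the torsion free quotients of his divided power envelopes. By the proof of \cite[Prop.~4.5]{Be12}, their completions on $\tA$, tensored with $K$, form a tower of Banach algebras pro-isomorphic to $(\widetilde O_\eta)$. The decomposition \eqref{fWeights} therefore gives $\Gamma(Y,\sA^j_{X,Y})=\varprojlim_\eta\ell_J(\widetilde O_\eta)$. By the open mapping theorem,
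\[
\ell_J(\widetilde O_\eta)=\ell_J\big(\tA_K\cl{z}_\eta\big)/(z-\tilde f).
\]
On our side, take a chart in $t_F(\tA)$ containing $t_F(\tilde f)$. The exactness shown in the proof of Proposition \ref{Tor} gives
\[
\sW^j_\eta=M^j\hot_{\tA_K}\widetilde O_\eta=\ell_J(\tA_K)\cl{z}_\eta/(z-\tilde f).
\]
For $\eta<\eta'$ there are continuous inclusions
\[
\ell_J\big(\tA_K\cl{z}_{\eta'}\big)\subset\ell_J(\tA_K)\cl{z}_\eta\subset\ell_J\big(\tA_K\cl{z}_\eta\big).
\]
So the two towers have the same limit, as Fr\'echet spaces. The isomorphism is the identity on the image of $W\Omega^j_{A,K}$, which is dense. Hence it does not depend on the choices, and it commutes with differentials and restrictions. For a Teichm\"uller chart and the Frobenius lifting $x\mapsto x^p$, the two comparison maps are continuous and agree on polynomial forms, so they coincide.
\end{proof}

\subsection{}\label{Filtr}
A chart of an affine open subset $Y'\subset Y$ restricts to a chart of $X'$, with the same tubes $[X']_\eta$. Restriction of Witt differentials from $Y$ to $X$ thus gives, by \ref{Examples} b) and Proposition \ref{Same}, a morphism of complexes
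\[
\rho:\sA^\bullet_{X,Y}\lra W\Omega^\bullet_{X,K}.
\]
It is the continuous extension of $W\Omega^\bullet_{Y,K}\to W\Omega^\bullet_{X,K}$. In particular it is surjective and functorial in $(X,Y)$, and in degree $0$ it is the map of \cite[6.1]{Be12}. It is a quasi-isomorphism, since it commutes with the quasi-isomorphisms $\gamma$ attached to the two ambient schemes $Y$ and $X$. Put
\[
\Fil^i\sA^\bullet_{X,Y}=\rho^{-1}\big(W\Omega^{\geq i}_{X,K}\big).
\]
For $i=1$ this is the subcomplex of \cite[Prop.~6.5]{Be12}. The next statement shows that this filtration has the properties asked for in \cite[Rem.~6.6]{Be12}.

\begin{cor}
The morphism $\Fil^i\sA^\bullet_{X,Y}\to W\Omega^{\geq i}_{X,K}$ is a quasi-isomorphism, so its source depends only on $X$ in $D^{\mathrm b}(X,K)$. If $X$ is proper, then for all $q$ and $i\geq0$ the natural map
\[
H^q(X,\Fil^i\sA^\bullet_{X,Y})\lra H^q\rig(X/K)
\]
is injective, and its image is the part of slope $\geq i$.
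\end{cor}

\begin{proof}
The kernel of $\rho$ is acyclic, which gives the first assertion.

Let $X$ be proper, and let $C$ be the total \v{C}ech complex of $W\Omega^\bullet_{X,K}$ for a finite affine cover. It is a complex of Banach spaces with cohomology $H^q=H^q\rig(X/K)$. The use of Teichm\"uller charts shows that $\phi$ induces the Frobenius of $H^q$. These spaces are finite dimensional \cite[\S3]{Be97}. So the differentials of $C$ have closed images, and $H^q(\ell(C))=\ell(H^q)$.

On the part of $H^q$ of slope $\geq i$, the iterates of $p^{-i}\phi$ are bounded, and \ref{Phi} a) applies. On the part of slope $<i$, the iterates of $p^i\phi^{-1}$ tend to $0$, and $\delta_i=\phi\circ(p^i\phi^{-1}\mathrm{sh}-1)$ is bijective on bounded sequences. Hence the augmentation identifies $H^q(\Phi_i(C))$ with the part of $H^q$ of slope $\geq i$. By \eqref{fPhi}, this augmentation is the natural map $H^q(X,W\Omega^{\geq i}_{X,K})\to H^q$.
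\end{proof}

\end{document}
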